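\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathsf P}

\begin{document}
\title{Equilibria of critical superprocesses and cluster fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a spatially homogeneous, critical superprocess or branching particle system in $\R^d$ or $\Z^d$ with branching mechanism $\psi$. Its stationary equilibria of finite sample intensity are classical. We show that there are no others, whatever the migration, when $\limsup_{u\to0}\psi(u/2)/\psi(u)<\frac12$. Thus, a branching random walk with finite offspring variance has a nontrivial stationary equilibrium iff its symmetrized walk is transient. The condition on $\psi$ is sharp: whenever it fails, there is a symmetric migration on $\Z$ under which every stationary population of finite intensity dies out locally, although a nontrivial equilibrium exists. Under the same condition, spatial stationarity is automatic for all recurrent migrations and a large class of symmetric ones. This extends theorems of Bramson, Cox and Greven for Brownian migration. The main proof rests on a Hellinger estimate for Laplace transforms of the Palm measure.
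\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper takes its departure from Kallenberg's analysis \cite{K13} of the local structure of a Dawson--Watanabe superprocess (or \emph{DW-process}) in $\R^d$. By this is meant the measure-valued diffusion $(\xi_t)$ with $E_\mu e^{-\xi_tf}=e^{-\mu v_t}$, where $\dot v=\frac12\Delta v-v^2$ and $v_0=f$. For $d\geq3$, it is shown in \cite{K08,K13} that $\xi_t$, conditioned to charge a small ball, is locally approximated by a stationary pseudo-random measure $\tilde\xi$, whose unbounded distribution is invariant for the process. For $d=2$ there is no such limit. Behind this contrast lies a basic question about spatial branching: which critical systems admit invariant laws, bounded or not, and what are those laws?

We consider superprocesses and particle systems in $G=\R^d$ or $\Z^d$, where the migration is an arbitrary nonlattice L\'evy process or random walk, and the branching is given by a critical mechanism $\psi$. An invariant law is called an \emph{equilibrium}, and we say that it is \emph{stationary} if it is also invariant under spatial shifts. The classical theory describes all stationary equilibria of finite sample intensity. In the \emph{stable} case, they are the mixtures of a one-parameter family of laws $\nu_\theta$. In the \emph{unstable} case, every stationary population of finite sample intensity becomes locally extinct. The theory does not tell whether an unstable system can be held in equilibrium by a population of infinite intensity.

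Our main result is Theorem \ref{t.main}, where the answer is seen to depend on the condition
\begin{equation}\label{e.psi}
\limsup_{u\to0}\frac{\psi(u/2)}{\psi(u)}<\frac12 .
\end{equation}
By convexity the ratio never exceeds $\frac12$. The condition holds when the branching has finite variance, and also when $\psi$ is regularly varying at $0$ with index $>1$. Under \eqref{e.psi}, and for \emph{every} migration, all stationary equilibria are classical, so that an unstable system has none but the void one. Whenever \eqref{e.psi} fails, we find a symmetric random walk on $\Z$, in continuous time, for which the system is unstable and yet has a nontrivial equilibrium. This may happen even when the branching law has finite moments of any prescribed order $<2$. Under \eqref{e.psi} we also show that every equilibrium is stationary, provided that the migration is recurrent, or a symmetric continuous-time walk on $\Z^d$, or a symmetric L\'evy process with a Brownian or isotropic stable component.

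The positive part requires no estimates of transition densities or hitting probabilities. In equilibrium, the loss caused by branching in the log-Laplace evolution must be balanced by a gain from the migration. By stationarity the gain is a gap in Jensen's inequality, and we show in Section \ref{s4} that it dominates a Hellinger distance between Laplace transforms of the Palm measure. Condition \eqref{e.psi} makes the total loss finite, and the resulting summability forces the system to be stable. Though the argument is analytic, it is modeled on Kakutani's criterion \cite{Ka48}, applied to the ancestral line in a backward tree.

The automatic stationarity in Section \ref{s5} comes from an asymptotic convexity of the migration kernel. Here we condition on the remote past, as Liggett \cite{Lig78} does for independent particles. For the counterexample in Section \ref{s6}, the jump sizes are tuned to make the log-Laplace solution linger at levels where $\psi$ is almost linear. Branching then acts like pure killing, which reduces the mass without creating clumps. A nonspatial analogue is the Yaglom limit with infinite mean, for subcritical branching without the $L\log L$ condition \cite{HSV67}.

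The stability theory of critical cluster fields originates with Liemant \cite{L69} and Debes et al.\ \cite{DKLM70}. Kallenberg \cite{K77} introduced the backward trees, and Dawson \cite{D77} initiated the corresponding theory for superprocesses; see also \cite{GRW92,GW91}. Equilibria without moment assumptions were studied by Bramson, Cox and Greven. For branching Brownian motion and the DW-process, they proved in \cite{BCG93} that only the void equilibrium exists when $d\leq2$, and in \cite{BCG97} that all equilibria are mixtures of the $\nu_\theta$ when $d\geq3$. Their proofs use comparison arguments for the equation $\dot v=\frac12\Delta v-v^2$. Rapenne \cite{R23} obtained the high-dimensional classification for branching random walks with stable or finite-range steps. We know of no earlier result for unstable systems with general migration, and of no earlier example of the kind given in Section \ref{s6}. We do not classify the nonstationary equilibria for general transient migrations, nor do we decide what happens for Brownian migration when \eqref{e.psi} fails.

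Background on cluster fields and Palm measures may be found in \cite{K17,LMW88,MKM78}, and on superprocesses in \cite{D93,Li11}.

We write $\mu f=\int f\,d\mu$, and let $\lambda$ be Lebesgue or counting measure on $G$. Shifts are defined by $\tau_af=f(a+\cdot)$. The class of bounded, measurable functions $f\geq0$ on $G$ is denoted by $\B$, and $\B_c$ is the subclass of continuous functions with compact support. The supremum norm is $\|f\|$, and $\|f\|_1=\lambda|f|$. We use $\Pr$ for probabilities, reserving $P$ for the migration operator. Finally, $f\lesssim g$ means that $f\leq cg$ for a constant $c$, and $f\sim g$ means that $f=(1+o(1))g$.

\section{Branching and Palm preliminaries}\label{s2}

We begin with a discrete-time framework that covers all our models. Let $\chi$ be a finite random measure on $G$, whose intensity $p=E\chi$ is a probability measure. We always take $p$ to be \emph{nonlattice}, in the sense that $|\hat p|<1$ except at the trivial character. For $f\in\B$, put
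\[
Vf(x)=-\log Ee^{-\chi\tau_xf},\qquad Pf(x)=\int f(x+a)\,p(da),\qquad Wf=Pf-Vf .
\]
Assume that $\chi$ is either a point process or infinitely divisible. Then there is a branching Markov chain with $E[e^{-\xi_{n+1}f}\,|\,\xi_n]=e^{-\xi_nVf}$, whose states are integer-valued in the former case. An equilibrium is given by a locally finite random state $\xi$ satisfying
\begin{equation}\label{e.inv}
Ee^{-\xi Vf}=Ee^{-\xi f},\qquad f\in\B .
\end{equation}
It is \emph{nontrivial} if $\Pr\{\xi\neq0\}>0$.

\begin{lemma}\label{l.basic}
The map $V$ is monotone and concave, and it commutes with shifts. For any $f,k\in\B$,
\[
0\leq Vf\leq Pf,\qquad V(f+k)\leq Vf+e^{Vf}Pk .
\]
\end{lemma}

\begin{proof}
The concavity and the bound $Vf\leq Pf$ hold by the inequalities of H\"older and Jensen. The derivative of $Vf(x)$ in direction $k$ equals $e^{Vf(x)}E[(\chi\tau_xk)\,e^{-\chi\tau_xf}]\leq e^{Vf(x)}Pk(x)$, and the last relation follows by concavity.
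\end{proof}

Since $V0=0$, we get in particular
\begin{equation}\label{e.conc}
V^n(cf)\geq cV^nf\quad(c\leq1),\qquad V^n(cf)\leq cV^nf\quad(c\geq1).
\end{equation}
Say that the branching is \emph{regular} if there exist constants $\eta,c>0$ and $\vartheta<\frac12$ such that
\begin{equation}\label{e.reg}
W(f/2)\leq\vartheta\,Wf,\qquad Wf\geq c\,(Pf)^2,\qquad\text{whenever }f\leq\eta .
\end{equation}

\begin{lemma}\label{l.reg}
For regular branching:
\begin{itemize}
\item[(i)] $Vf\sim Pf$, uniformly as $\|f\|\to0$;
\item[(ii)] $\|V^nf\|\to0$ when $f\leq\eta$;
\item[(iii)] $V(f/4)\geq\frac14Vf+\frac14(1-2\vartheta)Wf$ when $f\leq\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f\leq2^{-k}\eta$, then $Wf\leq\vartheta^kW(2^kf)\leq(2\vartheta)^kPf$.

(ii) Comparing with a constant function gives $\|Vf\|\leq\|f\|-c\|f\|^2$.

(iii) We have $2V(f/2)-Vf=Wf-2W(f/2)\geq(1-2\vartheta)Wf$, and $V(f/4)\geq\frac12V(f/2)$ by \eqref{e.conc}.
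\end{proof}

We turn to the three standard models. In the first two, the migration is a L\'evy process with generator $\A$ and semigroup $(P_t)$, and $\chi$ is the state at time $1$, starting from $\delta_0$. Then $P=P_1$. Write $U_tg$ for the mild solution of $\dot u=\A u-\psi(u)$ with $u_0=g$.
\begin{itemize}
\item[(S)] \emph{Superprocess.} Here $\psi(u)=bu^2+\int(e^{-ur}-1+ur)\,n(dr)\not\equiv0$, where $b\geq0$ and $\int(r\wedge r^2)\,n(dr)<\infty$, and we have $V=U_1$.
\item[(P)] \emph{Particle system in continuous time.} Each particle is replaced at rate $1$ by $N$ new ones, where $EN=1$ and $N\not\equiv1$. Here $\psi(u)=E(1-u)^N-1+u$ for $u\in[0,1]$, and $1-e^{-Vf}=U_1(1-e^{-f})$.
\item[(D)] \emph{Branching random walk in discrete time.} Each particle has $N$ children, with independent displacements of law $p$. The formulas in (P) hold with $U_1g=Pg-\psi(Pg)$.
\end{itemize}
In each case $\psi$ is convex with $\psi(0)=\psi'(0)=0$, and the function $\ell(u)=\psi(u)/u$ is increasing and concave. In particular, $\psi(u)\gtrsim u^2$ near $0$, and $\psi(cu)\leq c^2\psi(u)$ for $c\geq1$. An equilibrium in continuous time is clearly an equilibrium for the chain at integer times.

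\begin{lemma}\label{l.models}
The models {\rm(S)}, {\rm(P)} and {\rm(D)} are regular under \eqref{e.psi}. So is the branching based on any point process $\chi$ with bounded total mass and $\Pr\{\chi=0\}>0$.
\end{lemma}

\begin{proof}
All asymptotic relations below are uniform as $\|f\|\to0$. Define
\[
Rf=\int_0^1P_{1-s}\psi(P_sf)\,ds
\]
for (S) and (P), and $Rf=\psi(Pf)$ for (D). Then $Rf\gtrsim(Pf)^2$ by Jensen's inequality, and \eqref{e.psi} gives $R(f/2)\leq\vartheta'Rf$ for small $f$, with $\vartheta'<\frac12$. In continuous time,
\[
Pg-U_1g=\int_0^1P_{1-s}\psi(U_sg)\,ds,\qquad e^{-\ell(\|g\|)}P_sg\leq U_sg\leq P_sg,\quad s\leq1 .
\]
Hence, in all three models, $Pg-U_1g\sim Rf$ whenever $g\sim f$. For (S) this means that $Wf\sim Rf$, and \eqref{e.reg} follows.

For (P) and (D), take $g=1-e^{-f}$ and $u=U_1g$. Then $u\sim Pf$, and
\[
Pf-Pg\sim\tfrac12P(f^2),\qquad Pg-u\sim Rf,\qquad Vf-u\sim\tfrac12(Pf)^2 .
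\]
Writing $Sf=P(f^2)-(Pf)^2$ and noting that $P(f^2)\lesssim Sf+Rf$, we get $Wf\sim Rf+\frac12Sf$. This again implies \eqref{e.reg}.

When the total mass of $\chi$ is bounded, a Taylor expansion gives $Wf(x)\sim\frac12\operatorname{Var}(\chi\tau_xf)$, and the variance is at least $\Pr\{\chi=0\}(Pf(x))^2$.
\end{proof}

Two elementary inequalities will be needed in Section \ref{s4}. Define
\[
D(x,y)=e^{-x/2}-e^{-y/2}+\tfrac12e^{-y/2}(x-y),\qquad \Theta_K(x)=\frac{Kx}{K+x}.
\]

\begin{lemma}\label{l.elem}
Uniformly for $x,y\geq0$ and $K>0$:
\begin{itemize}
\item[(i)] $x\,(e^{-x/2}-e^{-y/2})^2\lesssim D(x,y)$;
\item[(ii)] $\Theta_K(y)\geq\Theta_K(x)+\Theta_K'(x)(y-x)-2(\sqrt y-\sqrt x)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $z=x\wedge y$ and $\delta=|x-y|$, so that the left-hand side is at most $xe^{-z}(\delta^2\wedge1)$. If $x\leq y$, then $x=z$ and
\[
D(x,y)=e^{-z/2}\{1-e^{-\delta/2}(1+\delta/2)\}\gtrsim e^{-z/2}(\delta^2\wedge1).
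\]
If $x>y$, then $x=z+\delta$ and
\[
D(x,y)=e^{-z/2}(e^{-\delta/2}-1+\delta/2)\gtrsim e^{-z/2}(\delta^2\wedge\delta).
\]
In both cases the claim follows, since $ze^{-z/2}$ is bounded.

(ii) The tangent at $x$ exceeds $\Theta_K(y)$ by $K^2(y-x)^2(K+x)^{-2}(K+y)^{-1}$. Now use that $(y-x)^2\leq2(x+y)(\sqrt y-\sqrt x)^2$ and $K(x+y)\leq(K+x)(K+y)$.
\end{proof}

Finally, we recall from Mecke \cite{M67} that every stationary, locally finite random measure $\xi$ on $G$ has a $\sigma$-finite \emph{Palm measure} $Q$, even when $E\xi$ is infinite. For any $k,f_1,f_2\in\B$ and measurable $F\geq0$, it satisfies
\begin{equation}\label{e.palm}
E\,[(\xi k)\,F(\xi f_1,\xi f_2)]=\int k(x)\,\lambda(dx)\int F(\mu\tau_xf_1,\mu\tau_xf_2)\,Q(d\mu).
\end{equation}

\section{Sample intensity and stability}\label{s3}

The results of this section are classical (cf.\ \cite{K17,MKM78}). We include short proofs, to have them available in the present generality. For integrable $f\in\B$, the sequence $\lambda V^nf$ is nonincreasing, and we define
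\[
m(f)=\lim_{n\to\infty}\lambda V^nf .
\]
The system is said to be \emph{stable} if $m(f)>0$ for some $f\in\B_c$. The \emph{sample intensity} $\bar\xi\in[0,\infty]$ of a stationary random measure $\xi$ is given by $E[\xi B\,|\,\mathcal I]=\bar\xi\,\lambda B$, where $\mathcal I$ is the shift-invariant $\sigma$-field.

\begin{lemma}\label{l.erg}
Let $\xi$ be stationary and locally finite, and let $f\in\B$ be integrable. Then $\xi V^nf\to\bar\xi\,m(f)$ in probability on $\{\bar\xi<\infty\}$. If $m(f)>0$, then also $\xi V^nf\to\infty$ in probability on $\{\bar\xi=\infty\}$.
\end{lemma}

\begin{proof}
Since $p$ is nonlattice, the spectral theorem shows that the shift averages with respect to $p^{*k}$ converge to $E[\,\cdot\,|\,\mathcal I]$ in $L^2$, hence also in $L^1$. Assume first that $E\bar\xi<\infty$. Then $\xi P^kg\to\bar\xi\,\lambda g$ in $L^1$ for every integrable $g$. Since $V^{n+k}f\leq P^kV^nf$, we further have
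\[
E\,|\xi P^kV^nf-\xi V^{n+k}f|\leq E\bar\xi\,\{\lambda V^nf-m(f)\}.
\]
Letting $k\to\infty$ and then $n\to\infty$ gives $\xi V^nf\to\bar\xi\,m(f)$ in $L^1$.

In general, the first assertion follows by restriction to the events $\{\bar\xi\leq K\}$. For the second one, restrict $\xi$ to the points $x$ where the unit ball around $x$ has $\xi$-mass $\leq K$. The restricted measures are stationary with finite intensity, and their sample intensities increase to $\bar\xi$ as $K\to\infty$.
\end{proof}

\begin{theorem}\label{t.class}
For every $\theta\geq0$, there is a stationary equilibrium $\nu_\theta$ with Laplace functional $e^{-\theta m(f)}$. Any stationary equilibrium $\xi$ with $\bar\xi<\infty$ a.s.\ is a mixture of those laws, given by
\[
Ee^{-\xi f}=Ee^{-\bar\xi\,m(f)},\qquad f\in\B_c .
\]
If the system is stable, then $\bar\xi<\infty$ a.s.\ for every stationary equilibrium.
\end{theorem}

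\begin{proof}
Start the chain from a Poisson process with intensity $\theta\lambda$. By Lemma \ref{l.erg} we have $Ee^{-\xi_nf}\to e^{-\theta m(f)}$ for all integrable $f\in\B$. Since $E\xi_n=\theta\lambda$, the $\xi_n$ converge in distribution, and all Laplace functionals involved are Lipschitz in $L^1$ with constant $\theta$. The limit then has Laplace functional $e^{-\theta m(f)}$ for all integrable $f\in\B$, and it is an equilibrium since $m(Vf)=m(f)$. In continuous time, the same relation holds for the operators at any time $t$.

The second assertion follows from \eqref{e.inv} and Lemma \ref{l.erg}. Finally, let $m(f)>0$. Then $m(\eps f)>0$ for all $\eps\in(0,1)$ by \eqref{e.conc}, and so by the same lemma $\Pr\{\bar\xi=\infty\}\leq1-Ee^{-\eps\xi f}$, which tends to $0$ with $\eps$.
\end{proof}

\section{Loss of mass and Hellinger bounds}\label{s4}

Our aim here is to show that a regular system with a nontrivial, stationary equilibrium $\xi$ must be stable. We assume regularity throughout the section, and fix such a $\xi$. By Lemma \ref{l.reg}(i), we may choose $\eta\leq1$ in \eqref{e.reg} so small that $Wf\leq Vf$ for all $f\leq\eta$. Fixing an $f\in\B_c$ with $f\leq\eta$ and $f\not\equiv0$, we put
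\[
g_n=V^nf,\qquad k_n=Wg_n=Pg_n-g_{n+1},\qquad A_n=\xi g_n .
\]
Then $g_n\leq\eta$ and $k_n\leq g_{n+1}$. By \eqref{e.inv} and \eqref{e.conc} we have $Ee^{-\eps A_n}\geq Ee^{-\eps A_0}$ for $\eps\leq1$, and so $A_n<\infty$ a.s. The loss in step $n$ will be measured by
\[
\kappa_n=E\,[(\xi k_n)\,e^{-A_{n+1}/2}].
\]

\begin{lemma}\label{l.loss}
With $b=E[A_0e^{-A_0}]$, we have
\begin{itemize}
\item[(i)] $E[A_ne^{-A_n}]\geq b>0$ for all $n$;
\item[(ii)] $\sum_n\kappa_n<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\xi$ is stationary and nontrivial, we have $b>0$. By \eqref{e.inv} and \eqref{e.conc} we get $Ee^{-cA_n}\leq Ee^{-cA_0}$ for $c\geq1$, with equality at $c=1$. Now compare the right derivatives at $1$.

(ii) Put $c=\frac14(1-2\vartheta)$. By \eqref{e.inv} and Lemma \ref{l.reg}(iii),
\[
Ee^{-A_n/4}=Ee^{-\xi V(g_n/4)}\leq E\exp(-\tfrac14A_{n+1}-c\,\xi k_n).
\]
Since $1-e^{-x}\geq xe^{-x}$ and $c\,\xi k_n\leq\frac14A_{n+1}$, we obtain
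\[
Ee^{-A_{n+1}/4}-Ee^{-A_n/4}\geq E\,[e^{-A_{n+1}/4}(1-e^{-c\xi k_n})]\geq c\,\kappa_n .
\]
Summing over $n$ gives $\sum_n\kappa_n\leq1/c$.
\end{proof}

Next we introduce the Laplace transforms of the Palm measure,
\[
h_n(x)=\int e^{-\mu\tau_xg_n}\,Q(d\mu),\qquad x\in G .
\]
By \eqref{e.palm} they satisfy
\begin{equation}\label{e.h}
\lambda(kh_n)=E\,[(\xi k)\,e^{-A_n}],\qquad k\in\B .
\end{equation}
Write $P^*h(x)=\int h(x-a)\,p(da)$ for the adjoint of $P$. Since $Pg_n\leq2g_{n+1}$, we see from \eqref{e.h} that $\lambda(g_nh_n)\leq1$ and $\lambda(g_nP^*h_{n+1})\leq2$. Hence $h_n(x)$ and $h_{n+1}(x-a)$ are finite a.e.\ with respect to $g_n(x)\lambda(dx)\,p(da)$, and we may define
\[
H_n=\int g_n(x)\,\lambda(dx)\int\Big(\sqrt{h_{n+1}(x-a)}-\sqrt{h_n(x)}\Big)^2p(da).
\]
The next lemma contains the key estimate.

\begin{lemma}\label{l.hell}
Uniformly in $n$:
\begin{itemize}
\item[(i)] $h_n\leq P^*(e^{g_{n+1}}h_{n+1})$ a.e.\ $\lambda$;
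\item[(ii)] $H_n\lesssim\kappa_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For any $k\in\B$ and $\eps>0$, Lemma \ref{l.basic} and \eqref{e.inv} yield
\begin{align*}
E\,[e^{-A_n}(1-e^{-\eps\xi k})]
&=Ee^{-A_{n+1}}-Ee^{-\xi V(g_n+\eps k)}\\
&\leq\eps\,E\,[e^{-A_{n+1}}\,\xi(e^{g_{n+1}}Pk)].
\end{align*}
Divide by $\eps$, let $\eps\to0$, and use \eqref{e.h}.

(ii) By the triangle inequality in $L^2(Q)$,
\[
\Big(\sqrt{h_{n+1}(x-a)}-\sqrt{h_n(x)}\Big)^2
\leq\int\big(e^{-\mu\tau_{x-a}g_{n+1}/2}-e^{-\mu\tau_xg_n/2}\big)^2Q(d\mu).
\]
Put $A_n^a=\xi\tau_ag_n$. Substituting $x=y+a$, and using \eqref{e.palm} with $k=f_1=\tau_ag_n$ and $f_2=g_{n+1}$, we get by Lemma \ref{l.elem}(i)
\begin{align*}
H_n&\leq\int E\,\big[A_n^a\,(e^{-A_n^a/2}-e^{-A_{n+1}/2})^2\big]\,p(da)\\
&\lesssim\int E\,D(A_n^a,A_{n+1})\,p(da).
\end{align*}
By stationarity $A_n^a$ has the same distribution as $A_n$. Furthermore, $\int A_n^a\,p(da)=A_{n+1}+\xi k_n$. The last integral therefore equals
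\[
Ee^{-A_n/2}-Ee^{-A_{n+1}/2}+\tfrac12\kappa_n .
\]
It remains to note that $Ee^{-A_n/2}=Ee^{-\xi V(g_n/2)}\leq Ee^{-A_{n+1}/2}$, by \eqref{e.inv} and \eqref{e.conc}.
\end{proof}

The summable bounds prevent the mass of $g_n$ from escaping to regions where $h_n$ is large. This yields the desired conclusion.

\begin{theorem}\label{t.stable}
A regular branching system with a nontrivial, stationary equilibrium is stable.
\end{theorem}

\begin{proof}
For fixed $K>0$, write $\Theta=\Theta_K$ and $I_n=\lambda(g_n\Theta(h_n))$. Since $g_{n+1}=Pg_n-k_n$ and $\Theta(x)\leq x$, we get by \eqref{e.h}
\[
I_{n+1}\geq\lambda\big(g_nP^*\Theta(h_{n+1})\big)-\lambda(k_nh_{n+1}),
\qquad\lambda(k_nh_{n+1})\leq\kappa_n .
\]
Next, Lemma \ref{l.elem}(ii) gives
\[
\lambda\big(g_nP^*\Theta(h_{n+1})\big)\geq I_n+\lambda\big(g_n\Theta'(h_n)(P^*h_{n+1}-h_n)\big)-2H_n .
\]
By Lemma \ref{l.hell}(i) and the bound $g_{n+1}\leq1$, we have $P^*h_{n+1}-h_n\geq-2P^*(g_{n+1}h_{n+1})$. Since $0\leq\Theta'\leq1$, the middle term on the right is then at least $-2\lambda(g_{n+1}h_{n+1}Pg_n)$. Here
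\[
g_{n+1}Pg_n\leq(Pg_n)^2\lesssim k_n
\]
by \eqref{e.reg}. Combining those estimates with Lemma \ref{l.hell}(ii), we get
\[
I_{n+1}\geq I_n-C\kappa_n,\qquad n\geq0,
\]
for a constant $C$ that does not depend on $K$.

By Lemma \ref{l.loss}(ii) we may choose $j$ with $C\sum_{n\geq j}\kappa_n<b/4$. As $K\to\infty$, the quantity $I_j$ increases to $\lambda(g_jh_j)$, which is $\geq b$ by \eqref{e.h} and Lemma \ref{l.loss}(i). We may then fix $K$ so large that $I_j>b/2$. Since $\Theta\leq K$, we conclude that
\[
K\,\lambda g_n\geq I_n\geq b/4,\qquad n\geq j,
\]
and so $m(f)>0$.
\end{proof}

\section{Convexity and stationarity}\label{s5}

So far the equilibria were assumed to be stationary. We now show that this property is often automatic. Apart from the recurrent migrations, we consider two classes of symmetric ones:
\begin{itemize}
\item[(a)] $G=\Z^d$, and $p$ is the distribution at time $1$ of a symmetric random walk in continuous time;
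\item[(b)] $G=\R^d$, and $p$ is the convolution of a symmetric distribution with a nondegenerate, isotropic stable distribution of index $\alpha\in(0,2]$.
\end{itemize}
Say that $b\in G$ is \emph{admissible} if it is a possible jump of the walk in case (a). In case (b), every $b$ is admissible.

\begin{lemma}\label{l.convex}
In cases {\rm(a)} and {\rm(b)}, there exist for every admissible $b$ some constants $\eps_k\to0$ such that
\[
(\tau_b+\tau_{-b})P^kg\geq(2-\eps_k)P^kg,\qquad g\in\B .
\]
\end{lemma}

\begin{proof}
It suffices to prove the corresponding inequality for a convolution factor of $p^{*k}$.

In case (a), the jumps $\pm b$ give a factor with masses $e^{-s}I_j(s)$ at the points $jb$, where $I_j$ is the modified Bessel function and $s$ is proportional to $k$. Since $I_{j-1}+I_{j+1}=2I_j'$, it is enough to show that $y=sI_j'/I_j\geq s-1$. This is clear for $s\leq1$, since $y>0$. By Bessel's equation we have $sy'=s^2+j^2-y^2$, and so $y'>1$ at any point $s>1$ where $y=s-1$. Hence $y$ never reaches the line $s-1$.

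In case (b), let $q_k$ be the density of the stable factor. If $\alpha=2$, then $q_k(x+b)+q_k(x-b)\geq2e^{-c|b|^2/k}q_k(x)$ for some $c>0$. If $\alpha<2$, then $\log q_1$ is Lipschitz, and so by scaling $q_k(x\pm b)\geq\exp(-c|b|k^{-1/\alpha})\,q_k(x)$.
\end{proof}

\begin{theorem}\label{t.stat}
Let the branching be regular, and let $p$ be recurrent or of type {\rm(a)} or {\rm(b)}. Then every equilibrium is stationary.
\end{theorem}

\begin{proof}
Let $(\xi_n)_{n\in\Z}$ be a time-stationary version of the chain, and put $\mathcal T=\bigcap_j\sigma(\xi_n;\,n\leq-j)$. Fix any $f\in\B_c$ with $f\leq\eta$. Such functions determine a distribution, so we need only show that $\varphi(a)=1-Ee^{-\xi_0\tau_af}$ is constant. Using regular conditional distributions, define
\[
F_n(a)=-\log E\,[e^{-\xi_n\tau_af}\,|\,\mathcal T],\qquad a\in G .
\]
The processes $F_n$ are finite, nonnegative, continuous, and equally distributed. By reverse martingale convergence,
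\begin{equation}\label{e.tail}
F_n(a)=\lim_{j\to\infty}\xi_{-j}\,\tau_aV^{n+j}f\quad\text{a.s.},\qquad a\in G .
\end{equation}
Lemma \ref{l.reg} shows that, for fixed $k$,
\begin{equation}\label{e.lin}
V^{j+k}f\sim P^kV^jf,\qquad\text{uniformly as }j\to\infty .
\end{equation}
Taking $k=1$, we get by \eqref{e.tail} and the theorems of Fubini and Fatou
\begin{equation}\label{e.super}
F_{n+1}(a)\geq PF_n(a)\quad\text{a.s.},\qquad a\in G .
\end{equation}
Since $\varphi=1-Ee^{-F_n}$ for all $n$, Jensen's inequality yields $\varphi\geq P\varphi$. If $p$ is recurrent, the bounded and continuous function $\varphi$ must then be constant.

Now let $p$ be of type (a) or (b). Combining \eqref{e.tail} and \eqref{e.lin} with Lemma \ref{l.convex}, and letting $k\to\infty$, we get a.s.
\[
F_n(a+b)+F_n(a-b)\geq2F_n(a),
\]
for all $a$ and admissible $b$. In case (b), $F_n$ is then convex, and so $PF_n\geq F_n$ by the symmetry of $p$. Equality holds only if $F_n$ is affine, since $p$ has a positive density.

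In case (a), $P$ is a product of commuting operators $P^{(b)}$, one for each admissible pair $\pm b$, and each of them satisfies $P^{(b)}F_n\geq F_n$. Any finite product has the same property. So has any infinite product, because $F_n\geq0$ and the total jump rate is finite. Thus $PF_n\geq P^{(b)}F_n\geq F_n$, with equality only if $F_n$ is affine on every line in direction $b$.

By \eqref{e.super} we now have $F_{n+1}\geq PF_n\geq F_n$ a.s., and equality holds throughout, since the two extreme members have the same distribution. Being nonnegative, $F_n$ is then constant in all admissible directions, and these generate $G$. Hence $\varphi$ is again constant.
\end{proof}

\section{Equilibria of infinite intensity}\label{s6}

To show that \eqref{e.psi} cannot be weakened, we consider the models (S) and (P) on $\Z$, and assume in this section that \eqref{e.psi} fails. Then $\ell(u/2)/\ell(u)\to1$ along some sequence $u_n\to0$, and so by concavity $\ell(cu_n)/\ell(u_n)\to1$ for all $c\geq1$. Multiplying $u_n$ by constants that tend slowly to infinity, we may assume that
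\begin{equation}\label{e.flat}
\ell(cu_n)/\ell(u_n)\to1,\qquad c>0 .
\end{equation}

Let $\C$ be the set of summable functions $f:\Z\to[0,1]$, with the norm $\|\cdot\|_1$. By the \emph{transform} of a state $\xi$ at $f\in\C$, we mean $Ee^{-\xi f}$ in model (S) and $E\prod_x(1-f(x))^{\xi\{x\}}$ in model (P). In both models, the transform evolves by composition with $U_t$.

We begin with systems where mass escapes to infinity. Given the generator $\A$ of a symmetric walk with bounded jumps, and a constant $r>0$, let $v$ solve
\[
\dot v=\A v-rv-\psi(v),\qquad v_0=f\in\C,
\]
and define
\begin{equation}\label{e.Phi}
\Phi(f)=r\int_0^\infty\|v_t\|_1\,dt=\|f\|_1-\int_0^\infty\|\psi(v_t)\|_1\,dt .
\end{equation}
By comparison, $v_t$ is monotone and subadditive in $f$, and then so is $\Phi$. Since also $\Phi(f)\leq\|f\|_1$, the functional $\Phi$ is Lipschitz with constant $1$. For any $c>0$, the function $e^{-c\Phi}$ is the transform of a stationary state, namely the long-run state of the system with killing at rate $r$ and immigration at rate $cr$ per site.

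We show that the escape can be replaced by long jumps and a much slower escape, with no other effect than to halve $\Phi$. Write $\Gamma_L$ for convolution with the uniform distribution on $\{-L,\ldots,L\}$.

\begin{lemma}\label{l.half}
For $\A$ and $r$ as above, put
\[
r_n=\ell(u_n),\qquad L_n=\lceil r_n^{1/2}/u_n\rceil,\qquad\A_n=\A+(r-r_n)(\Gamma_{L_n}-I),
\]
and let $\Phi_n$ be the functional associated with $(\A_n,r_n)$. Then $\Phi_n\to\frac12\Phi$, uniformly on compact subsets of $\C$.
\end{lemma}

\begin{proof}
By equicontinuity it is enough to consider a fixed $f$. Note that $r_n\to0$, and that $L_n\to\infty$ since $\ell(u)\gtrsim u$. Let $v^n$ be the solution for $(\A_n,r_n)$. Decompose the solution of the associated linear equation as $a_t+b^n_t$, where $a_t=e^{t(\A-r)}f$ is the contribution of paths without $\Gamma_{L_n}$-jumps. By comparison,
\[
v_t\leq v_t^n\leq v_t+b^n_t\leq a_t+b^n_t .
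\]
A sum of $j\geq1$ such jumps has point masses $\lesssim L_n^{-1}j^{-1/2}$, and the number of jumps is Poisson distributed with mean $(r-r_n)t$. Hence
\begin{equation}\label{e.sup}
\|a_t\|_1=e^{-rt}\|f\|_1,\qquad\|b^n_t\|\lesssim L_n^{-1}t^{-1/2}\leq u_n(r_nt)^{-1/2}.
\end{equation}
Considering separately the sites where $a_t\geq b_t^n$ and $a_t<b_t^n$, we get for some constant $C$
\begin{equation}\label{e.upper}
\|\psi(v^n_t)\|_1\leq Ce^{-rt}+\ell\big(1\wedge Cu_n(r_nt)^{-1/2}\big)\,\|v_t^n\|_1 .
\end{equation}
We study the total mass $M_n(s)=\|v^n_{s/r_n}\|_1$ in three time ranges.

First fix any $t>0$. We have $\|b^n_t\|\to0$ and $\|b^n_t\|_1\leq\|f\|_1$, whereas $v_t$ vanishes at infinity and $\psi'(0+)=0$. It follows that $\|\psi(v^n_t)-\psi(v_t)\|_1\to0$. By dominated convergence,
\[
\|v^n_T\|_1\to\|f\|_1-\int_0^T\|\psi(v_t)\|_1\,dt,\qquad T>0,
\]
and the limit tends to $\Phi(f)$ as $T\to\infty$.

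Next let $T\leq t\leq\eps/r_n$, where $\eps<1$. By the concavity of $\ell$, the last term in \eqref{e.upper} is $\lesssim r_n(r_nt)^{-1/2}$. The total loss of mass in this range, including the escape, is then $\lesssim e^{-rT}+\eps^{1/2}$. Thus,
\begin{equation}\label{e.start}
\lim_{\eps\to0}\limsup_{n\to\infty}|M_n(\eps)-\Phi(f)|=0 .
\end{equation}

Finally, let $t=s/r_n$ with $\eps\leq s\leq\eps^{-1}$. By \eqref{e.flat} and \eqref{e.upper} we have $\|\psi(v_t^n)\|_1\leq r_n(M_n(s)+o(1))$. For a bound in the opposite direction, fix any $\delta>0$. By Chebyshev's inequality, $v_t^n$ has mass $\leq\delta$ outside an interval of length $C'/u_n$, where $C'$ does not depend on $n$ or $s$. The sites where $v^n_t<\delta u_n/C'$ then carry a total mass $\leq2\delta$, and so
\[
\|\psi(v^n_t)\|_1\geq\ell(\delta u_n/C')\,(M_n(s)-2\delta).
\]
Using \eqref{e.flat} once more and including the escape at rate $r_n$, we conclude that $M_n'=-2M_n+o(1)$, uniformly on $[\eps,\eps^{-1}]$.

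Together with \eqref{e.start}, this gives $M_n(s)\to e^{-2s}\Phi(f)$ for all $s>0$. Since $M_n(s)\leq e^{-s}\|f\|_1$, we obtain $\Phi_n(f)=\int_0^\infty M_n(s)\,ds\to\frac12\Phi(f)$.
\end{proof}

The required migration is obtained by iteration.

\begin{theorem}\label{t.exotic}
If \eqref{e.psi} fails in model {\rm(S)} or {\rm(P)}, there exists a symmetric, irreducible random walk on $\Z$, such that the system is unstable and has a nontrivial, stationary equilibrium.
\end{theorem}

\begin{proof}
Let $\A_0$ be the generator of a simple random walk with jump rate $1$, and put $r_0=1$. We construct pairs $(\A_k,r_k)$ recursively, each of the form in Lemma \ref{l.half} relative to the preceding one. Let $\Phi_k$ denote the associated functionals, and put $\Psi_k=2^k\Phi_k$. Then $\A_k-r_k=J_k-2$, where the $J_k$ are increasing, symmetric convolution kernels of total mass $2-r_k$. Write $\rho_k=\exp(2J_k)$ for the convolution exponential, regarded as a function on $\Z$.

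Fix $\eps>0$ with $2\eps<\Phi_0(1_{\{0\}})$. Since order intervals in $\C$ are compact, Lemma \ref{l.half} allows us to choose $r_{k+1}\leq r_k/4$, in such a way that
\begin{equation}\label{e.step}
|\Psi_{k+1}(g)-\Psi_k(g)|\leq\eps2^{-k},\qquad g\in\C,\ g\leq(k+1)\rho_k .
\end{equation}
Let $J=\lim_kJ_k$ and $\rho=\exp(2J)$, and take the migration to have generator $J-2$. Note that $\rho>0$ and $\|\rho-\rho_k\|_1\lesssim r_k\leq4^{-k}$.

We claim that $\Psi_k$ converges uniformly on each set $\C_c=\{g\in\C;\,g\leq c\rho\}$. For $g\in\C_c$, put $g^j=g\wedge c\rho_j$. When $j\geq c$, the sequence $\Psi_k(g^j)$ converges uniformly in $g$ by \eqref{e.step}. The same relation, together with the bound $\Phi_k\leq\|\cdot\|_1$, gives for all $k$
\[
\Psi_k(g^{j+1}-g^j)\leq2^{j+1}c\,\|\rho_{j+1}-\rho_j\|_1+\eps2^{-j}\lesssim2^{-j}.
\]
By subadditivity we get $0\leq\Psi_k(g)-\Psi_k(g^j)\lesssim2^{-j}$, uniformly in $k$ and $g$, and the claim follows.

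The limit $\Psi$ is continuous on each $\C_c$, and every $f\in\C$ with finite support belongs to one of those sets. By the continuity theorem for Laplace transforms or generating functions, the states with transforms $e^{-\Psi_k}$ converge in distribution to a stationary state $\xi$. By monotone approximation, $\xi$ has transform $e^{-\Psi}$ on every $\C_c$. It is nontrivial, since \eqref{e.step} yields $\Psi(1_{\{0\}})\geq\Phi_0(1_{\{0\}})-2\eps>0$.

To see that $\xi$ is an equilibrium, fix any $f\in\C$ with finite support and $t\leq1$, and let $v^k$ be the solution for $(\A_k,r_k)$. Then $v_t^k\uparrow U_tf$ as $k\to\infty$. Since $f\lesssim\exp J$, we have $U_tf\leq(\exp J)*f\lesssim\rho$, and so $\Psi_k(v^k_t)\to\Psi(U_tf)$. On the other hand, \eqref{e.Phi} gives
\[
0\leq\Psi_k(f)-\Psi_k(v^k_t)=2^kr_k\int_0^t\|v_s^k\|_1\,ds\to0 .
\]
Hence $\Psi(U_tf)=\Psi(f)$, which proves the invariance for $t\leq1$, and then for all $t$.

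Finally, $U_tf\geq v_t^k$ for all $t$ and $k$, and so by \eqref{e.Phi}
\[
\lim_{t\to\infty}\|U_tf\|_1=\|f\|_1-\int_0^\infty\|\psi(U_tf)\|_1\,dt\leq\Phi_k(f)=2^{-k}\Psi_k(f).
\]
Since the right-hand side tends to $0$, the system is unstable.
\end{proof}

Failure of \eqref{e.psi} is compatible with moments of high order. For any $\beta\in(0,1)$, consider model (S) with $b=0$ and $n=\sum_kx_k^{-1-\beta}\delta_{x_k}$, where $x_k=k!$. Then $n$ has finite moments of all orders $<1+\beta$. However, $\ell(u)\sim x_k^{-\beta}$ whenever $ux_k\to\infty$ and $ux_k^\beta x_{k-1}^{1-\beta}\to0$, and so \eqref{e.psi} fails.

\section{Classification of equilibria}\label{s7}

We may now collect our results into the main theorem. Recall that $\nu_\theta$ has Laplace functional $e^{-\theta m(f)}$, and that all those laws are void in the unstable case.

\begin{theorem}\label{t.main}
Consider a superprocess {\rm(S)} or particle system {\rm(P)} or {\rm(D)} in $\R^d$ or $\Z^d$, with critical branching mechanism $\psi$ and arbitrary nonlattice migration.
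\begin{itemize}
\item[(i)] If \eqref{e.psi} holds, then the stationary equilibria are precisely the mixtures of the laws $\nu_\theta$. In particular, a nontrivial one exists iff the system is stable.
\item[(ii)] If \eqref{e.psi} holds, and the migration is recurrent or of type {\rm(a)} or {\rm(b)}, then there are no other equilibria, stationary or not.
\item[(iii)] If \eqref{e.psi} fails in model {\rm(S)} or {\rm(P)}, then for a suitable symmetric migration on $\Z$, every stationary initial state of finite sample intensity becomes locally extinct, although a nontrivial, stationary equilibrium exists.
\end{itemize}
Statements {\rm(i)} and {\rm(ii)} remain true for any regular branching in the sense of \eqref{e.reg}, including bounded clusters with dependent displacements.
\end{theorem}

\begin{proof}
The branching in (i) and (ii) is regular by Lemma \ref{l.models}. In the stable case, (i) follows from Theorem \ref{t.class}, and in the unstable case from Theorem \ref{t.stable}. Part (ii) then follows from Theorem \ref{t.stat}. For (iii), combine Theorem \ref{t.exotic} with Lemma \ref{l.erg}.
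\end{proof}

The known stability criteria now become criteria for the existence of equilibria. A branching random walk (D) with finite offspring variance is stable iff the symmetrized walk, with step distribution $p*\check p$, is transient; see \cite{K77} and \cite{MKM78}, Chapter 12. A superprocess with isotropic $\alpha$-stable migration and $\psi(u)=u^{1+\beta}$, $\beta\in(0,1]$, is stable iff $d>\alpha/\beta$; see \cite{GRW92,GW91}. Since the symmetrization of a recurrent walk is recurrent, we obtain the following.

\begin{corollary}
\begin{itemize}
\item[(i)] A critical branching random walk with finite offspring variance and nonlattice steps has a nontrivial, stationary equilibrium iff the symmetrized walk is transient. If the walk itself is recurrent, the void state is the only equilibrium.
\item[(ii)] For the superprocess with isotropic $\alpha$-stable migration and $\psi(u)=u^{1+\beta}$, the void state is the only equilibrium when $d\leq\alpha/\beta$. When $d>\alpha/\beta$, the equilibria are the mixtures of the laws $\nu_\theta$.
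\end{itemize}
\end{corollary}

We conclude by returning to the unbounded invariant laws of \cite{K13}. By a \emph{pseudo-distribution} we mean a measure $\nu$ on the nonzero, locally finite measures, such that $\Psi(f)=\int(1-e^{-\mu f})\,\nu(d\mu)$ is finite for all $f\in\B_c$. It is \emph{invariant} if $\Psi(Vf)=\Psi(f)$ for all $f\in\B$.

\begin{corollary}
For a superprocess satisfying \eqref{e.psi}, every stationary, invariant pseudo-distribution is given by
\[
\Psi(f)=c\,m(f)+\int_0^\infty(1-e^{-\theta m(f)})\,\pi(d\theta),\qquad f\in\B_c,
\]
for some constant $c\geq0$ and measure $\pi$ with $\int(\theta\wedge1)\,\pi(d\theta)<\infty$. In particular, it vanishes unless the system is stable.
\end{corollary}

\begin{proof}
Summing the points of a Poisson process with intensity $\nu$, we get a stationary equilibrium $\xi$ with Laplace functional $e^{-\Psi}$. By Theorems \ref{t.class} and \ref{t.stable}, we have $\bar\xi<\infty$ a.s.\ and $e^{-\Psi(f)}=Ee^{-\bar\xi\,m(f)}$. Since $\xi$ is a sum of any number of i.i.d.\ stationary terms, the variable $\bar\xi$ is infinitely divisible. The assertion now follows from the L\'evy--Khinchin formula.
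\end{proof}

For the DW-process with $d\geq3$, Theorem 8.3(iv) of \cite{K13} identifies $m(f)$ with $E(1-e^{-\tilde\xi f})$. Thus, under \eqref{e.psi} and for any migration, an invariant counterpart of $\tilde\xi$ can exist only in the stable case. It is then unique up to a constant factor, apart from mixtures of the classical equilibria.

\end{document}
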